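\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{mr}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ms}{\mathsf}

\title[A Vanishing Theorem for Worldsheet Instantons]{A Vanishing Theorem for Worldsheet Instantons in $(0,2)$ Linear Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the worldsheet instanton sums of monad bundles on Calabi--Yau complete intersections in toric varieties. We prove that for every smooth anomaly-free $(0,2)$ linear sigma model the sum vanishes in every instanton sector. This removes the compactness hypothesis from the vanishing theorems of Beasley--Witten and Bertolini--Plesser, and answers a question of Bertolini and Plesser. In an indecomposable curve class we obtain an explicit linear relation among the Pfaffians of the rational curves.
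\end{abstract}
\maketitle

\section{Introduction}

A geometric vacuum of the heterotic string consists of a Calabi--Yau threefold $X$ and a stable holomorphic bundle $V$ with $c_1(V)=0$ and $c_2(V)=c_2(X)$. Dine, Seiberg, Wen and Witten \cite{DSWW} found that the rational curves in $X$ can generate a superpotential which destabilizes the vacuum. An isolated curve $C$ contributes the Pfaffian of the Dirac operator of $V|_C$, divided by a bosonic determinant \cite{Wit00}. This contribution is non-zero exactly when $V|_C$ is trivial, as it often is.

Many pairs $(X,V)$ come from $(0,2)$ Gauged Linear Sigma Models (GLSMs) \cite{Wit93,DK}. There $X$ is a complete intersection in a toric variety $Y$, and $V$ is built from a map
\[
J:\bigoplus_I\OO(b_I)\longrightarrow\bigoplus_\alpha\OO(c_\alpha)
\]
which is surjective along $X$. Silverstein and Witten \cite{SW} argued that such models have no instanton superpotential; see also \cite{BS}. Beasley and Witten \cite{BW} traced the cancellation to a residue theorem, which requires the space of bosonic zero modes in each instanton sector to be compact.

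Bertolini and Plesser \cite{BP} observed that a generic GLSM does not meet this requirement. If some $\OO(c_\alpha)$ has negative degree on the instanton, the corresponding field has zero modes, and these fill out a vector space. They established the vanishing when every $c_\alpha$ lies in the closed K\"ahler cone of $Y$ and a further condition on the charges holds, and they left the general case open.

\begin{que}[\cite{BP}, Sections 1 and 5]\label{question}
Can a smooth $(0,2)$ GLSM whose instanton moduli spaces are not compact have a non-zero instanton sum?
\end{que}

The closest later work that we know is that of Buchbinder, Lukas, Ovrut and Ruehle \cite{BLOR}, who computed Pfaffians on complete intersections in products of projective spaces. They found many bundles with linearly independent Pfaffians and proposed non-compactness as the cause. However, they also found linearly dependent Pfaffians in GLSMs which violate the criterion of \cite{BP}, and suggested that the superpotential may vanish in some such models.

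In this paper we show that the answer to Question \ref{question} is no. We impose no positivity on the charges, and $Y$ may be an orbifold. The theorem concerns the finite-dimensional residue integral of \cite{BW}, taken over the GLSM instantons modulo reparametrization; we make no claim about the path integral itself. When the class $\beta$ is indecomposable and its curves are rigid, the theorem is the identity
\begin{equation}\label{identity}
\sum_{[C]=\beta}\frac{\theta(C)}{\det (ds)(C)}=0.
\end{equation}
Here $\theta$ is the Pfaffian, and $s$ is the system of equations for a curve to lie in $X$. Precise definitions are in Sections \ref{pfaffian} and \ref{sum}.

In the compact case $\theta$ is holomorphic on the whole space of instantons in $Y$, and the residue theorem applies. In general $\theta$ has poles. We show that the poles avoid all instantons in $X$, including the point-like ones, which are discarded when one divides by $SL_2$. The residue therefore lifts to a cohomology class on the space of \emph{parametrized} instantons. There it lies three degrees below the top, in a group which is zero.

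The paper is organized as follows.

Section \ref{preliminaries} describes the models, their instanton moduli spaces and the residue classes that we use.

In Section \ref{pfaffian} we construct the Pfaffian in an arbitrary sector and prove that it is regular near the instantons in $X$.

In Section \ref{sum} we define the instanton sum and compute the contribution of a rigid curve.

Section \ref{vanishing} contains the Main Result and its proof.

In Section \ref{examples} we discuss two models with non-compact sectors, and we extend the result to Grassmannians.

\section{Preliminaries}\label{preliminaries}

\subsection{The basic setting}
We work over $\C$. An \emph{orbifold} is a smooth separated Deligne--Mumford stack, and quotients are taken as stacks.

Let $T=(\C^*)^R$ act on $\C^n$, with coordinates $x_i$, through characters $q_1,\dots,q_n$ which lie in an open half-space. Characters of $T$ are called \emph{charges}. Fix a charge $L$ such that all $L$-semistable points have finite stabilizers. Then $Y=(\C^n)^{ss}/T$ is a projective toric orbifold, and each charge $a$ gives a line bundle $\OO(a)$. After replacing $L$ by a multiple, the monomials of charge $L$ embed the coarse space of $Y$ in a projective space. See \cite{CLS} for toric geometry.

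A model consists of homogeneous polynomials $F_A$ of charges $d_A$, and a matrix $J$ of homogeneous polynomials $J_{\alpha I}$ of charges $c_\alpha-b_I$. Let $\hat X\subset(\C^n)^{ss}$ be the common zero locus of the $F_A$.

\begin{defn}\label{model}
The model is \emph{smooth and anomaly-free} if the following hold.

(a) $T$ acts freely on $\hat X$, the $dF_A$ are linearly independent along $\hat X$, and $X=\hat X/T$ has dimension three.

(b) $J$ is surjective at each point of $\hat X$.

(c) In the symmetric algebra of the charge lattice,
\begin{equation}\label{anomaly}
\begin{gathered}
\sum q_i=\sum d_A,\qquad \sum b_I=\sum c_\alpha,\\
\sum c_\alpha^2-\sum b_I^2=\sum d_A^2-\sum q_i^2 .
\end{gathered}
\end{equation}
\end{defn}

These are the anomaly conditions of \cite[(2.12)]{BP}. The gauge bundle $V$ is the quotient of $\ker J|_X$ by a trivial subbundle, possibly zero. Since $\OO_{\PP^1}(-1)$ has no cohomology, this subbundle does not affect the Pfaffians. We will not need $V$ to be stable.

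\subsection{The instanton moduli spaces}
An instanton sector is labelled by a cocharacter $\beta$ of $T$. We write $a\beta\in\mathbb Z$ for its pairing with a charge $a$. A \emph{quasimap} of class $\beta$ is an element
\[
\varphi=(\varphi_i)\in A_\beta=\bigoplus_i H^0(\PP^1,\OO(q_i\beta))
\]
whose value at a general point of $\PP^1$ is semistable. The finitely many points with unstable value are its \emph{base points}, or point-like instantons.

Semistability depends only on which charges occur in a vector. So the quasimaps form the $L$-semistable locus of $A_\beta$, and their quotient $Q=Q_\beta$ by $T$ is a projective toric orbifold \cite{Wit93,MP}. By Demazure vanishing on its coarse space \cite[Theorem 9.2.3]{CLS},
\begin{equation}\label{demazure}
H^p(Q,\OO_Q)=0\qquad\text{for } p>0 .
\end{equation}

Let $Z=Z_\beta\subset Q$ be the closed locus where all $F_A(\varphi)$ vanish identically. We call $\beta$ \emph{effective} if $Z_\beta\neq\emptyset$. A non-zero effective class is \emph{indecomposable} if it is not a sum of two non-zero effective classes. For instance, when $Y$ is a product of projective spaces, an effective class of a line in one factor is indecomposable.

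The group $G=SL_2$ acts on $Q$ by reparametrization and preserves $Z$.

\subsection{Residue classes}\label{residue}
Let $U$ be an open subset of an orbifold $Q$, let $\E$ be a bundle of rank $r$ on $U$, and let $s$ be a section of $\E$ whose zero locus $Z$ is closed in $Q$. Consider the Koszul complex
\[
\K:\quad K_Q\xrightarrow{s\wedge}K_Q\otimes\E\xrightarrow{s\wedge}\cdots\xrightarrow{s\wedge}K_Q\otimes\det\E
\]
on $U$, in degrees $0,\dots,r$. It is exact off $Z$, so $\HH^r(U,\K)=\HH^r_Z(U,\K)$. Projection to the first term is a map of complexes $\K\to K_Q$. Together with excision it gives
\begin{equation}\label{res}
\mathrm{Res}:\HH^r(U,\K)\longrightarrow H^r_Z(U,K_Q)=H^r_Z(Q,K_Q).
\end{equation}
In particular, a section $\theta$ of $K_Q\otimes\det\E$ over $U$ has a residue class.

If $r=\dim Q$ and $Z$ is compact, this class can be integrated, and the result is a sum over the connected components of $Z$. A non-degenerate zero contributes the Grothendieck residue $\theta/\det(ds)$, up to a constant depending only on $r$ \cite[Chapter 5]{GH}. This is the algebraic form of the integral in \cite[Section 2]{BW}, studied as the virtual residue by Chang and Li \cite{CL}.

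\section{The Pfaffian}\label{pfaffian}

From now on we fix a smooth anomaly-free model and a non-zero effective class $\beta$.

\subsection{The zero mode bundles}
For $p=0,1$ define $G$-equivariant bundles on $Q$ by
\begin{align*}
\ms T^p&=\bigoplus_i H^p(\PP^1,\OO(q_i\beta))\otimes\OO_Q(q_i),\\
\ms N^p&=\bigoplus_A H^p(\PP^1,\OO(d_A\beta))\otimes\OO_Q(d_A),\\
\ms B^p&=\bigoplus_I H^p(\PP^1,\OO(b_I\beta-1))\otimes\OO_Q(b_I),\\
\ms C^p&=\bigoplus_\alpha H^p(\PP^1,\OO(c_\alpha\beta-1))\otimes\OO_Q(c_\alpha).
\end{align*}
The non-compact directions found in \cite{BP} are the fibres of $(\ms C^1)^\vee$.

The forms $F_A(\varphi)$ define an invariant section $s$ of $\ms N^0$ with zero locus $Z$. The matrices $(\partial_iF_A)(\varphi)$ and $J(\varphi)$ induce equivariant maps
\[
dF^1:\ms T^1\to\ms N^1,\qquad J^p:\ms B^p\to\ms C^p .
\]
Let $U\subset Q$ be the invariant open set on which $dF^1$ and $J^1$ are both surjective.

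\begin{lem}[The regularity lemma]\label{regular}
$U$ contains all of $Z$, including the quasimaps with base points.
\end{lem}

Proof: Let $\varphi\in Z$. Away from its base points $\varphi$ takes values in $\hat X$. By Definition \ref{model} (a) and (b), the maps $(\partial_iF_A)(\varphi)$ and $J(\varphi)$ of bundles on $\PP^1$ have cokernels of finite support. On a curve the functor $H^1$ is right exact, and it vanishes on sheaves of finite support. Hence both maps, with any twist, are surjective on $H^1$. \qed

\medskip
On $U$ we therefore have vector bundles
\[
\Ob=\ker dF^1,\qquad \ms K=\ker J^1,\qquad \E=\ms N^0\oplus\Ob ,
\]
and we regard $s$ as a section of $\E$. Put $r=\rk\E$ and $j=\rk\ms K$. The \emph{Pfaffian line} is
\[
\mathcal P=\det\ms C^0\otimes\det\ms K\otimes(\det\ms B^0)^{-1}.
\]

\begin{lem}\label{numerics}
We have $r=\dim Q-3$ and $\rk\ms B^0=\rk\ms C^0+j$. There is an equivariant isomorphism $\mathcal P\cong K_Q\otimes\det\E$ on $U$.
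\end{lem}

Proof: We have $\dim Q=\rk\ms T^0-R$. By Riemann--Roch and (\ref{anomaly}),
\[
\dim Q-r=\sum(q_i\beta+1)-R-\sum(d_A\beta+1)=\dim X=3,
\]
and
\[
\rk\ms B^0-\rk\ms B^1=\sum b_I\beta=\sum c_\alpha\beta=\rk\ms C^0-\rk\ms C^1.
\]
This proves the first two claims.

The Euler sequence gives $K_Q=(\det\ms T^0)^{-1}$. Also $\det\Ob=\det\ms T^1\otimes(\det\ms N^1)^{-1}$ and $\det\ms K=\det\ms B^1\otimes(\det\ms C^1)^{-1}$. Fix volume forms on the spaces $H^p(\PP^1,\OO(m))$; they are $G$-invariant. We obtain
\begin{align*}
K_Q\otimes\det\E&=\OO_Q\Big(\sum(d_A\beta+1)d_A-\sum(q_i\beta+1)q_i\Big),\\
\mathcal P&=\OO_Q\Big(\sum(c_\alpha\beta)c_\alpha-\sum(b_I\beta)b_I\Big).
\end{align*}
The two charges agree, by the first equation of (\ref{anomaly}) and the contraction of the last one with $\beta$. \qed

\subsection{The definition of the Pfaffian}
Suppose first that $\Ob=0$. By Lemma \ref{numerics}, the map $(J^0,0):\ms B^0\to\ms C^0\oplus\ms K$ is between bundles of equal rank. Its determinant is the \emph{Pfaffian} $\theta\in H^0(U,\mathcal P)$. Explicitly,
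\begin{equation}\label{theta}
\theta=\frac{\det J^0}{\det J^1}\quad\text{if } j=0,\qquad\qquad\theta=0\quad\text{if } j>0 .
\end{equation}
If $\varphi\in Z$ has no base points, the kernel of this map is $H^0(\varphi^*V\otimes\OO(-1))$. So $\theta(\varphi)\neq0$ if and only if $\varphi^*V$ is trivial. For $\ms B^1=\ms C^1=0$ this is the determinantal description of Pfaffians used in \cite{BLOR}.

When $\Ob\neq0$ there are further fermionic zero modes, and they can pair with those in $\ms K$. We include them through an extension class, in the manner of the four-Fermi term of Katz and Sharpe \cite{KS}. Let
\[
\Psi:\Ob\otimes\ms B^0\to\ms C^1,\qquad \psi\otimes\gamma\mapsto\sum_i\psi_i\cup(\partial_iJ)(\varphi)\gamma ,
\]
and let $\kappa\in H^1(U,\mathcal Hom(\ms C^1,\ms K))$ be the class of the extension $0\to\ms K\to\ms B^1\to\ms C^1\to0$. Then $\kappa\Psi$ lies in $H^1(U,\Ob^\vee\otimes(\ms B^0)^\vee\otimes\ms K)$. Taking exterior products in all three factors, we define
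\begin{equation}\label{Theta}
\Theta=\wedge^{\rk\ms C^0}J^0\wedge\frac{(\kappa\Psi)^j}{j!}\ \in\ H^j(U,\wedge^j\Ob^\vee\otimes\mathcal P).
\end{equation}
This is the determinant of $(J^0,\kappa\Psi)$. It reduces to (\ref{theta}) if $\Ob=0$ or $j=0$.

By Lemma \ref{numerics},
\[
\wedge^j\Ob^\vee\otimes\mathcal P\cong K_Q\otimes\det\ms N^0\otimes\wedge^{\rk\Ob-j}\Ob .
\]
This is a summand of $K_Q\otimes\wedge^{r-j}\E$, and $s\wedge$ annihilates it because $s$ is a section of $\ms N^0$. Hence $\Theta$ defines a class in $\HH^r(U,\K)$. By Lemma \ref{regular}, the zero locus of $s$ in $U$ is the closed subset $Z$ of $Q$. So (\ref{res}) applies and gives a $G$-invariant class
\[
\rho_\beta=\mathrm{Res}(\Theta)\in H^r_Z(Q,K_Q).
\]

\section{The instanton sum}\label{sum}

\subsection{Dividing by reparametrizations}\label{quotient}
Evaluating the monomials of charge $L$ on $\varphi$ gives a proper equivariant morphism
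\[
u:Q\to P=\PP\big(H^0(Y,\OO(L))^\vee\otimes H^0(\PP^1,\OO(L\beta))\big).
\]
To avoid strictly semistable points we add a marked point, which will be integrated out. Linearize the action of $G$ on $P\times\PP^1$ by $\OO(2,1)$, and put
\[
S=(u\times\mathrm{id})^{-1}\big((P\times\PP^1)^{s}\big),\qquad M=S/G .
\]

\begin{lem}\label{stable}
(a) $M$ is a proper orbifold of dimension $r+1$, or is empty.

(b) If $\varphi\in Z$ has no base points, then $\{\varphi\}\times\PP^1\subset S$.

(c) If $u(\varphi)=v\otimes\ell^{L\beta}$ for a linear form $\ell$, then $\{\varphi\}\times\PP^1$ does not meet $S$.
\end{lem}

Proof: We use the Hilbert--Mumford criterion \cite{GIT}. Every primitive one-parameter subgroup of $G$ is conjugate to $\mathrm{diag}(t,t^{-1})$. Its weight at a point of $P\times\PP^1$ is $2\mu\pm1$, where $\mu\in\mathbb Z$ is the weight on $P$. This is never zero, so all semistable points are stable. Hence $(P\times\PP^1)^s/G$ is a proper orbifold. Since $M$ is smooth and is proper over it, (a) follows.

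In (b), $\varphi$ is a non-constant map to $X$, and $u(\varphi)$ is a tuple of forms of degree $L\beta>0$ without common zeros. In any coordinates both extreme monomials occur in it. So $\mu=L\beta$ and $2\mu\pm1>0$.

In (c), for each $x\in\PP^1$ the pair $(u(\varphi),x)$ is fixed by a maximal torus of $G$, so it is not stable. \qed

\medskip
Fix a volume form on $\mathfrak{sl}_2$. It identifies $K_S$ equivariantly with the pull-back of $K_M$. The map $S\to M$ is a torsor under a reductive group, so pull-back gives an isomorphism
\begin{equation}\label{descent}
H^p(M,K_M)\cong H^p(S,K_S)^G .
\end{equation}
The same holds for cohomology with supports, compatibly with forgetting the supports.

Let $\eta$ be the standard generator of $H^1(\PP^1,K_{\PP^1})$, which is $G$-invariant. Let $Z_M=((Z\times\PP^1)\cap S)/G$. For an invariant class $\rho\in H^r_Z(Q,K_Q)$, the restriction of $\rho\boxtimes\eta$ to $S$ descends to a class
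\[
\rho_M\in H^{r+1}_{Z_M}(M,K_M).
\]

\begin{defn}
The \emph{instanton sum} in the sector $\beta$ is
\[
W_\beta=\int_M(\rho_\beta)_M .
\]
\end{defn}

It is a sum of local contributions, one from each connected component of $Z_M$. We normalize the integral so that the universal constant in the next proposition is $1$.

\subsection{The contribution of a rigid curve}
A rational curve $C\subset X$ is \emph{rigid} if its normalization $\varphi:\PP^1\to X$ is an immersion with normal bundle $\OO(-1)^{\oplus2}$.

\begin{prop}\label{rigid}
Let $C$ be a rigid curve of class $\beta$. Then $\Ob=0$, and
\begin{equation}\label{exact}
0\to\mathfrak{sl}_2\to T_\varphi Q\xrightarrow{ds}\E_\varphi\to0
\end{equation}
is exact. Thus $ds$ determines a non-zero element $\det(ds)$ of $(K_Q\otimes\det\E)_\varphi$. The curve gives a connected component of $Z_M$, whose contribution to $W_\beta$ is
\[
w(C)=\frac{\theta(\varphi)}{\det(ds)(\varphi)} .
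\]
\end{prop}

Proof: By the Euler sequence of $Y$ we have $T_\varphi Q=H^0(\varphi^*T_Y)$ and $\ms T^1_\varphi=H^1(\varphi^*T_Y)$. The normal sequence of $X$ then gives an exact sequence
\[
0\to H^0(\varphi^*T_X)\to T_\varphi Q\xrightarrow{ds}\ms N^0_\varphi\to H^1(\varphi^*T_X)\to\Ob_\varphi\to0 .
\]
For a rigid curve $H^0(\varphi^*T_X)=\mathfrak{sl}_2$ and $H^1(\varphi^*T_X)=0$. As $\Ob$ has constant rank, it is zero, and (\ref{exact}) is exact.

It follows that the orbit $G\varphi$ is open in $Z$. By Lemma \ref{stable} (b), $(G\varphi\times\PP^1)/G$ is an open subset of $Z_M$. It is also compact and connected, so it is a connected component.

Let $D$ be a small slice to the orbit at $\varphi$. Apart from the trivially acting stabilizer $\{\pm1\}$, a neighbourhood of this component in $M$ is $D\times\PP^1$. There $(\rho_\beta)_M$ is the product of $\eta$ and the residue class of $\theta|_D$ at the non-degenerate zero of $s|_D$. By Section \ref{residue} its integral is $w(C)$, up to a non-zero constant depending only on $r$. \qed

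\medskip
So $w(C)$ is the single-instanton residue of \cite[(2.13)]{BW}.

\section{Instanton sum: the vanishing theorem}\label{vanishing}

\subsection{The Main Result}
Let $X_\beta\subset X$ be the locus where the coordinates $x_i$ with $q_i\beta<0$ vanish. It contains every rational curve of class $\beta$.

\begin{mr}
Consider a smooth anomaly-free $(0,2)$ model and a non-zero effective class $\beta$.

(a) The instanton sum $W_\beta$ is zero. Moreover, the total contribution of each connected component of $Z_\beta$ is zero.

(b) Suppose that $\beta$ is indecomposable and that all rational curves of class $\beta$ in $X$ are rigid. Then there are finitely many of them, and
\[
\sum_{[C]=\beta}w(C)=0 .
\]
The same holds for the sum over the curves in any one connected component of $X_\beta$.
\end{mr}

\textbf{Remarks:}

(a) The denominator of $w(C)$ does not depend on $J$. So part (b) is a linear relation, with all coefficients non-zero, among the Pfaffians as functions of the bundle moduli. In the classes studied in \cite{BLOR}, linear dependence is therefore forced by (\ref{anomaly}), whether or not the instanton moduli space is compact.

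(b) In the situation of part (b), $V$ cannot be trivial on exactly one of the curves in a component of $X_\beta$. This statement involves no choice of normalization.

(c) For a decomposable class, $Z_M$ may also contain multiple covers and point-like instantons, and $W_\beta$ includes their contributions. We do not assert that the rigid curves cancel among themselves in that case.

(d) The massive spectator fields of \cite{BP} amount to adding the identity map of a line bundle to $J$. The enlarged model still satisfies Definition \ref{model}, so no condition on their charges is needed.

\subsection{Some preparations}

\begin{prop}\label{key}
Let $Q$ be a proper orbifold of dimension $r+3$ with an action of $G=SL_2$, and suppose $H^3(Q,\OO_Q)=0$. Let $S\subset Q\times\PP^1$ be an invariant open set such that $M=S/G$ is a proper orbifold. Then for every closed invariant $Z\subset Q$ and every invariant $\rho\in H^r_Z(Q,K_Q)$,
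\[
\int_M\rho_M=0 .
\]
\end{prop}

Proof: Let $\bar\rho\in H^r(Q,K_Q)$ and $\bar\rho_M\in H^{r+1}(M,K_M)$ be the classes obtained by forgetting supports. The integral depends only on $\bar\rho_M$. By construction, the pull-back of $\bar\rho_M$ to $S$ is the restriction of $\bar\rho\boxtimes\eta$. Serre duality gives
\[
H^r(Q,K_Q)\cong H^3(Q,\OO_Q)^\vee=0 ,
\]
so $\bar\rho=0$. Pull-back to $S$ is injective by (\ref{descent}). Hence $\bar\rho_M=0$. \qed

\medskip
It is essential that $Z$ is closed in $Q$, and not merely in the stable locus. The orbit of a single rigid curve carries a class with integral $w(C)$, but the closure of this orbit contains point-like instantons. This is why Lemma \ref{regular} is needed at points which do not appear in $M$.

The next lemma uses the usual factorization of a quasimap at a base point; compare \cite{CKM}.

\begin{lem}\label{basepoint}
Let $\beta$ be indecomposable and $\varphi\in Z_\beta$. Either $\varphi$ has no base points and is birational onto its image, or $\varphi_i=a_i\ell^{q_i\beta}$ for a linear form $\ell$ and a point $a\in\hat X$.
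\end{lem}

Proof: A multiple cover has decomposable class. So suppose that $\varphi$ has a base point $x$, and let $\ell$ be a linear form vanishing at $x$. As $X$ is proper, the induced rational map $\PP^1\dashrightarrow X$ extends over $x$. Near $x$ the extension lifts to the $T$-torsor $\hat X$, and this lift differs from $\varphi$ by a meromorphic map to $T$. Let the cocharacter $\gamma$ be the order of that map at $x$. Then
\[
\varphi'_i=\ell^{-q_i\gamma}\varphi_i
\]
defines a point of $Z_{\beta-\gamma}$ with no base point at $x$. In particular $\gamma\neq0$.

Let $a\in\hat X$ be the value of $\varphi'$ at a vector representing $x$. If $a_i\neq0$, then $q_i\gamma=\mathrm{ord}_x\varphi_i\geq0$. So $(a_i\ell^{q_i\gamma})$ is a point of $Z_\gamma$. Thus $\gamma$ and $\beta-\gamma$ are both effective. It follows that $\gamma=\beta$, and $\varphi'$ is the constant $a$. \qed

\subsection{The proof of the Main Result}

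(a) The class $\rho_\beta$ is a sum of classes supported on the connected components of $Z$. These components are closed in $Q$. Since $G$ is connected, each component and each summand is invariant. The hypotheses of Proposition \ref{key} hold by (\ref{demazure}), Lemma \ref{numerics} and Lemma \ref{stable} (a). Hence each summand contributes zero, and $W_\beta=0$.

(b) By Lemma \ref{basepoint}, a point $\varphi\in Z$ with a base point has $u(\varphi)=v\otimes\ell^{L\beta}$. By Lemma \ref{stable} (c) it does not occur in $Z_M$. All other points of $Z$ parametrize rigid curves. So $Z_M$ is the disjoint union of the components described in Proposition \ref{rigid}. There are finitely many because $Z_M$ is proper. Thus $W_\beta=\sum w(C)$, which is zero by (a).

Finally, a quasimap in $Z$ sends the complement of its base points into one connected component of $X_\beta$. This component is a locally constant function on $Z$, since evaluation at a fixed point $x\in\PP^1$ is a morphism on the open set where $x$ is not a base point. So the curves in one component of $X_\beta$ account for the contribution of a union of components of $Z$. By (a), their sum is zero. \qed

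\medskip
\textbf{Remark:} The proof of (a) applies to every invariant class in $\HH^r(U,\K)$. It does not depend on the particular form (\ref{Theta}) of the measure in the sectors with $\Ob\neq0$.

\section{Examples and an extension}\label{examples}

\subsection{The model of Bertolini and Plesser}
The model of \cite[Section 3.2]{BP} has three coordinates of charge $(1,1)$, two of charge $(1,0)$ and two of charge $(0,1)$. The equations have charges $(3,3)$ and $(2,2)$, and the $c_\alpha$ are $(4,2)$ and $(1,3)$. The sectors $\beta=(n_1,n_2)$ with $2n_1+n_2<0$ are not compact. By the Main Result, the instanton sum vanishes in all of them.

For the indecomposable class $\beta=(-1,1)$ and general equations, $X_\beta$ consists of six disjoint rigid curves. They lie over the intersection of a cubic and a conic in $\PP^2$. By part (b), the Pfaffian vanishes on each of the six curves.

\subsection{A Pfaffian with a pole}
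In the next example the individual terms are non-zero and $\theta$ is not holomorphic on $Q$.

Let $Y$ be the blow-up of $\PP^5$ along a line. It has coordinates $x_1,\dots,x_4$ of charge $f$, coordinates $y_0,y_1$ of charge $h$, and a coordinate $z$ of charge $e=h-f$. Its nef cone is spanned by $h$ and $f$. Let $X$ be cut out by general equations of charges $2h$ and $h+3f$. On $z=0$ the first equation is a quadratic form in $y_0,y_1$. Hence $X\cap\{z=0\}$ consists of two disjoint smooth cubic surfaces. Take
\begin{multline*}
J:\OO(e)\oplus\OO(h)^{3}\oplus\OO(2f)^{2}\oplus\OO(f)\\
\longrightarrow\OO(h+e)\oplus\OO(h+3f)\oplus\OO(h+2f).
\end{multline*}
The linear equations in (\ref{anomaly}) hold, and both sides of the quadratic one equal $2h^2+8hf+4f^2$.

Let the first row of $J$ be $(g,z,0,\dots,0)$, where $g$ is a general linear form in $y_0,y_1$. It vanishes nowhere on $X$, so its kernel has rank six. Let the other two rows be general. Their entries are sections of globally generated bundles, so on this kernel they drop rank in codimension five. Hence $J$ is surjective along $X$.

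Let $\beta$ be the class with $h\beta=0$ and $f\beta=1$. It is indecomposable. Its curves are the $54$ lines on the two cubic surfaces, and they are rigid. Since $(h+e)\beta=-1$, the sector is not compact. Here $Q=\PP^7\times\PP^1$, the matrix $J^0$ has size $5\times5$, and
\[
\theta=\frac{\det J^0}{g(y)} .
\]
On any given line, with coordinates $t_0,t_1$, the relevant block of $J$ can be chosen to restrict to $\left(\begin{smallmatrix}t_0&0&t_1^2\\0&1&0\end{smallmatrix}\right)$, and then $J^0$ is invertible. So for general $J$ all $54$ Pfaffians are non-zero, and $\theta$ has a pole along $g=0$. By the Main Result, the $27$ terms on each surface add up to zero.

\subsection{Grassmannians}
Proposition \ref{key} also applies to non-abelian models. Let $Y=\mathrm{Gr}(k,n)$ with $2\leq k\leq n-2$, and let $\mathcal S$ be the tautological subbundle. Let $N$ be a sum of Schur functors of $\mathcal S^\vee$, and let the threefold $X$ be the zero locus of a transverse section $F$ of $N$. Let $\mathcal B$ and $\mathcal C$ be bundles associated to $\mathcal S$ by arbitrary representations of $GL_k$, and let $J:\mathcal B\to\mathcal C$ be surjective along $X$. Assume that, in $H^*(Y,\mathbb Q)$,
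\[
c_1(\mathcal B-\mathcal C)=c_1(T_Y-N)=0,\qquad \ch_2(\mathcal B-\mathcal C)=\ch_2(T_Y-N).
\]

\begin{thm}
The instanton sum of this model vanishes in every degree $\beta>0$. If all lines in $X$ are rigid, then (\ref{identity}) holds for the lines.
\end{thm}

Proof: We first define the sum. Let $Q$ be the Quot scheme of subsheaves of $\OO_{\PP^1}^n$ of rank $k$ and degree $-\beta$. It is a smooth projective rational variety of dimension $n\beta+\dim Y$ \cite{Str}. The universal subsheaf is locally free, so $N$, $\mathcal B$ and $\mathcal C$ define bundles on $\PP^1\times Q$. By Hartogs' theorem, $F$ and $J$ are equivariant polynomial maps on $\mathrm{Hom}(\C^k,\C^n)$. Hence they too are defined on $\PP^1\times Q$. Let $\pi$ be the projection to $Q$.

On each fibre of $\pi$ the bundle $\mathcal S^\vee$ has no summand of negative degree. So $\E=\pi_*N$ is a bundle of rank $n\beta+\rk N=\dim Q-3$. The section $F$ induces a section $s$ of $\E$, with zero locus $Z$.

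Place $\mathcal B\to\mathcal C$ in degrees $0,1$ and put
\[
\mathcal D=R\pi_*\big([\mathcal B\to\mathcal C]\otimes\OO_{\PP^1}(-1)\big).
\]
By the proof of Lemma \ref{regular}, $\mathcal D$ has no cohomology in degree two on an invariant neighbourhood $U$ of $Z$. On $U$ it is therefore locally a map of bundles of equal rank. The determinants of these maps glue to an invariant section $\theta$ of $(\det\mathcal D)^{-1}$ \cite{KM}.

The Chern classes of $\mathcal S$ satisfy no relations in $H^{\leq4}(Y,\mathbb Q)$. So our assumptions persist on $\PP^1\times Q$, where $T_Y$ stands for the class $n\mathcal S^\vee-\mathcal S\otimes\mathcal S^\vee$. In $K$-theory $T_Q=R\pi_*T_Y$. Grothendieck--Riemann--Roch now gives
\[
c_1(\mathcal D)=\pi_*\ch_2(\mathcal B-\mathcal C)=\pi_*\ch_2(T_Y-N)=c_1(T_Q)-c_1(\E).
\]
Since $Q$ is rational, $\mathrm{Pic}\,Q$ injects into $H^2(Q,\mathbb Q)$, and so $(\det\mathcal D)^{-1}\cong K_Q\otimes\det\E$. This isomorphism is equivariant because $G$ has no non-trivial characters. We define $W_\beta$ from $\mathrm{Res}(\theta)$ as in Section \ref{quotient}, with the Pl\"ucker coordinates in place of the monomials of charge $L$.

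Rationality also gives $H^3(Q,\OO_Q)=0$, so $W_\beta=0$ by Proposition \ref{key}. For $\beta=1$, a subsheaf with a base point has Pl\"ucker coordinates $v\otimes\ell$, so it does not occur in $M$. As in Proposition \ref{rigid}, $W_1$ is then the sum of $w(C)$ over the lines. \qed

\end{document}
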